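\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}

\title{Continuous Potts transitions on the configuration model:\\ smoothing threshold and critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

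\begin{document}
\maketitle

\begin{abstract}
We study the quenched random-cluster model with cluster weight $q>1$ on a configuration model whose degrees have power-law exponent $\tau\in(3,4)$. On random regular graphs the phase transition is of first order as soon as $q>2$. We show that the hubs move this threshold to an explicit value $q_c(\tau)>2$, which tends to infinity as $\tau\downarrow3$. Above $q_c(\tau)$ the transition is discontinuous for every degree distribution with exponent $\tau$. Below $q_c(\tau)$ it is continuous under an explicit inequality, which holds for Pareto degrees of large mean, and for all degree distributions when $q\le2$. Thus every ferromagnetic Potts model has a continuous transition on suitable random graphs with finite-variance degrees. Whenever $q<q_c(\tau)$ and the transition is continuous, we also determine the critical window. Conditionally on the graph, the cluster sizes divided by $n^{(\tau-2)/(\tau-1)}$ converge in $\ell^2$ to the excursion lengths of a thinned L\'evy process under a $q$-dependent change of measure.
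\end{abstract}

\section{Introduction}

For percolation on a random graph with given degrees, the tail of the degree distribution selects the critical behavior. Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS17} proved that a finite third moment leads to the scaling limit that Aldous \cite{A97} found for the Erd\H{o}s--R\'enyi graph. For power laws with exponent $\tau\in(3,4)$, they showed in \cite{DHLS20} that the vertices of highest degree produce a different limit. It is natural to ask how far this classification extends when the edges interact.

The basic model of interacting edges is the random-cluster model, which contains percolation ($q=1$), the Ising model ($q=2$) and the Potts models ($q=3,4,\dots$). Here the degrees may influence more than the scaling limit. On the complete graph and on random regular graphs the transition is discontinuous for all $q>2$ \cite{BGJ96,BBC23}, so that no critical clusters arise. A mean-field calculation of Igl\'oi and Turban \cite{IT02} predicts that heavy-tailed degrees can turn the transition back into a continuous one. Such smoothing has been proved for an annealed model \cite{GGHJM25}, in which the graph adapts to the spins. To our knowledge it has remained open for a quenched random graph.

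\subsubsection*{Our contribution}
We prove that smoothing occurs on the quenched configuration model, and we find the exact value $q_c(\tau)$ up to which it can occur. We then prove a universality theorem: for $q<q_c(\tau)$, continuity of the transition already implies a scaling limit for the critical clusters. This limit depends on the degree sequence only through its re-scaled largest degrees. The theorem applies to the Ising model on every such graph, and to the three-state and higher Potts models when smoothing takes place.

\section{Definitions and notation}\label{sec:def}

The \emph{surplus} $s(H)$ of a multigraph $H$ is its number of edges, minus its number of vertices, plus its number of components. A component is \emph{unicyclic} if it has surplus one and \emph{complex} if it has surplus at least two. Let $u$ and $\cx$ be the numbers of unicyclic and complex components, let $s^*$ be the total surplus of the complex components, and put $\ex=s^*-\cx$. Then $s=\ex+\cx+u$ and $\cx\le\ex$. We write $J$ for the number of edges in the 2-core.

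Let $P_\pi$ be bond percolation on a multigraph $G$ with retention probability $\pi$. For $q>1$, the \emph{random-cluster measure} and its partition function are
\begin{equation}
\phi_{G,\pi}(\omega)=Z_G^{-1}q^{s(\omega)}P_\pi(\omega),\qquad Z_G=E_\pi[q^{s(\omega)}]\ge1 .
\end{equation}
This is the usual measure with edge parameter $q\pi/(1-\pi+q\pi)$. It dominates $P_\pi$, and it is increasing in $\pi$ and in the boundary condition \cite[Chapters 3 and 4]{G06}. Throughout, $\kappa=(q-1)/2$.

We write $\CM(\boldsymbol d)$ for the configuration model, and put $\ell=\sum_vd_v$ and $Q=\sum_vd_v(d_v-1)$. The symbols $\PR$ and $\E$ refer to $G=\CM(\boldsymbol d)$ together with an independent \emph{Bernoulli} percolation $\omega$ on it. Positive constants $c,C$ may change from line to line.

Fix $\tau\in(3,4)$, let $\alpha=1/(\tau-1)\in(1/3,1/2)$, and define
\begin{equation}\label{eq:I}
\Gamma_q(y)=\frac{\e^{qy}-1}{\e^{qy}+q-1},\qquad I_\tau(q)=\int_0^\infty(\Gamma_q(y)-y)\,y^{1-\tau}\,dy .
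\end{equation}
The function $I_\tau$ is continuous and strictly increasing, because $\Gamma_q/(1-\Gamma_q)=(\e^{qy}-1)/q$ increases with $q$. It is negative at $q=2$, where $\Gamma_2=\tanh$, and it tends to $+\infty$. Hence it has a unique zero
\[
q_c(\tau)\in(2,\infty).
\]
Since $\Gamma_q(y)-y$ is $(q-2)y^2/2+O(y^3)$ near zero and $-y+O(1)$ near infinity, $q_c(\tau)\to2$ as $\tau\uparrow4$ and $q_c(\tau)\to\infty$ as $\tau\downarrow3$.

Next let $\lambda\in\mathbb R$, and let $\theta_1\ge\theta_2\ge\dots$ satisfy $\sum\theta_i^3<\infty$ and $\sum\theta_i^2=\infty$. With independent exponential times $\zeta_i$ of rates $\theta_i$, the \emph{thinned L\'evy process} of \cite{AL98,BHL12} is
\begin{equation}
S(t)=\lambda t+\sum_i\theta_i\big(\ind_{\{\zeta_i\le t\}}-\theta_it\big).
\end{equation}
Given $S$, place Poisson marks on $[0,\infty)$ with intensity $S(t)-\inf_{t'\le t}S(t')$. Almost every time lies inside an excursion of $S$ above its infimum \cite[Proposition 14]{AL98}. Applying this to the process without its $i$th jump shows that each $\zeta_i$ does so almost surely. Let $\cG_K$ be the union of the excursion intervals that contain one of $\zeta_1,\dots,\zeta_K$. Let $\mathbf x^K$ be the ordered list of their lengths, padded with zeros, and let $s(\cG_K)$ be their total number of marks. For $K$ so large that $\sum_{i\le K}\theta_i^2>\lambda$, define
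\begin{equation}\label{eq:Psi}
\Psi_K(F)=\E\Big[q^{s(\cG_K)}\Big(\sum_{i:\,\zeta_i\in\cG_K}\theta_i^2-\lambda\Big)^{-\kappa}F(\mathbf x^K)\Big].
\end{equation}
Here $F$ is a function on $\ell^2_\downarrow$, the space of non-increasing, non-negative, square-summable sequences.

\section{Main results}

Let $G=\CM(\boldsymbol d)$ have degrees $d_1\ge\dots\ge d_n$, and let $D_n$ be the degree of a uniform vertex.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item $D_n\to D$ in law and $\E[D_n^2]\to\E[D^2]$. Moreover $\PR(D\ge x)\sim bx^{1-\tau}$ for some $b>0$, and $\nu=\E[D(D-1)]/\E[D]>1$.
\item $n^{-\alpha}d_i\to\theta_i$ for each $i$. For every $\eta>0$ there is a $K$ such that $|d_i(i/(bn))^\alpha-1|\le\eta$ for all large $n$ and all $K\le i\le n/K$.
\end{enumerate}
\end{assumption}

The quantiles of a law $D$ as in (i) are an example. Put $\pi_c=1/\nu$, the critical value of percolation \cite{F07,J09}.

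\subsection{Order of the transition}

Let $M_L(\omega)$ be the fraction of vertices that are not in a tree cluster with fewer than $L$ vertices. Since $G$ has few short cycles,
\[
\Theta(\pi)=\lim_{L\to\infty}\limsup_{n\to\infty}\E\big[\phi_{G,\pi}(M_L)\big]
\]
is the usual percolation probability. It is non-decreasing, and by domination it is positive for $\pi>\pi_c$. Thus $\Theta(\pi_c+)=0$ means precisely that the model has a continuous transition at $\pi_c$.

For $r\ge2$ and $x\ge0$, set
\begin{align}
g_r(k,x)&=\tfrac1r(1+(r-1)x)^k+\tfrac{r-1}{r}(1-x)^k,\\
\Phi_r(x)&=\E\Big[\log g_r(D,x)-\tfrac D2\log\big(1+(r-1)\nu x^2\big)\Big].
\end{align}
At $x=\infty$ the limit is taken inside the expectation.

\begin{theorem}\label{thm:order}
Suppose that Assumption~\ref{ass} holds, and let $q>1$.
\begin{enumerate}[(a)]
\item If $q>q_c(\tau)$, then $\Theta(\pi_c+)>0$. Nor can large clusters emerge continuously at an earlier point: for each $\pi_1<\pi_c$ there is a $\delta>0$ such that, for all $\pi\le\pi_1$ and $\eta>0$,
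\begin{equation}\label{eq:gap}
\lim_{L\to\infty}\limsup_{n\to\infty}\E\big[\phi_{G,\pi}(\eta\le M_L\le\delta)\big]=0 .
\end{equation}
\item If $\Phi_r\le0$ on $(0,\infty]$ for some $r\geq 2$ with $r>q$, then $\Theta(\pi_c+)=0$.
\item The hypothesis of \textup{(b)} holds for every $D$ when $q<2+\delta$, for some $\delta=\delta(D)>0$. It holds for any given $q<q_c(\tau)$ when $D=\lceil LY\rceil$, where $\PR(Y>y)=y^{1-\tau}$ for $y\ge1$ and $L$ is large enough.
\end{enumerate}
\end{theorem}

\subsection{The critical window}

Let $\nu_n=Q/\ell$, fix $\lambda\in\mathbb R$, and put
\begin{equation}\label{eq:window}
\eps_n=\frac{n^{2\alpha}}{\nu\ell}\asymp n^{-\frac{\tau-3}{\tau-1}},\qquad B_n=\frac{\ell}{n^{\alpha}}\asymp n^{\frac{\tau-2}{\tau-1}},\qquad \pi_n=\frac{1+\lambda\eps_n}{\nu_n}.
\end{equation}
Let $\mathbf x_n(\omega)$ be the ordered vector of cluster sizes divided by $B_n$. For independent Poisson variables $N_k$ with means $\lambda_k=\nu^k/(2k)$, and with $\delta_k=(q-1)\nu^{-k}$, define
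\[
W=\prod_{k\ge1}(1+\delta_k)^{N_k}\e^{-\lambda_k\delta_k}.
\]
Since $\sum\lambda_k\delta_k^2<\infty$, the product converges in $L^2$ and is almost surely positive \cite{J95}.

\begin{theorem}\label{thm:window}
Suppose that Assumption~\ref{ass} holds and $1<q<q_c(\tau)$. As $K\to\infty$, $\Psi_K(1)$ tends to a limit $\Psi(1)\in(0,\infty)$, and the laws $\Psi_K(\cdot)/\Psi_K(1)$ converge weakly to a law $\mathbb Q=\mathbb Q_{q,\boldsymbol\theta,\lambda}$ on $\ell^2_\downarrow$ that does not charge the zero sequence. If $\Theta(\pi_c+)=0$, then for every bounded continuous $F$,
\begin{equation}
\phi_{G,\pi_n}\big(F(\mathbf x_n)\big)\xrightarrow{\ \PR\ }\mathbb Q(F).
\end{equation}
Moreover, $\eps_n^{\kappa}Z_G$ converges in law to $\Psi(1)W$.
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:order}(a), every continuous transition with $q\neq q_c(\tau)$ is covered by Theorem~\ref{thm:window}. For integer $q$, the Potts model is obtained by coloring the clusters independently. Convergence in $\ell^2$ therefore gives a quenched limit law for the centered color counts divided by $B_n$.
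\end{remark}

\begin{remark}
The probability that $G$ is simple stays bounded away from zero \cite{J09b}. Hence the convergence of the cluster sizes also holds on the uniform simple graph with degrees $\boldsymbol d$.
\end{remark}

\begin{remark}\label{rem:third}
In the finite third moment setting of \cite{DHLS17} there is no smoothing. We show in Section~\ref{sec:jump} that $\Theta(\pi_c+)>0$ for every $q>2$ in that case.
\end{remark}

Section~\ref{sec:disc} discusses earlier work and the method. Section~\ref{sec:count} contains the counting estimates. Theorems~\ref{thm:order} and~\ref{thm:window} are proved in Sections~\ref{sec:order} and~\ref{sec:window}.

\section{Discussion}\label{sec:disc}

\subsection{Literature overview}

\noindent{\bf Critical percolation.} The processes $S$ come from the work of Aldous and Limic \cite{AL98}. They were shown to govern critical heavy-tailed rank-one graphs in \cite{BHL12}, and configuration models in \cite{DHLS20}. The latter result is the case $q=1$ of Theorem~\ref{thm:window}, averaged over the graph, and it is an input to our proof.

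\smallskip\noindent{\bf Random-cluster models.} Bollob\'as, Grimmett and Janson \cite{BGJ96} solved the model on the complete graph, and Luczak and {\L}uczak \cite{LL06} studied its behavior near the critical point. Martin and Yeo \cite{MY18} found the critical scaling limit of random forests, the case $q=0$. On regular tree-like graphs with $q\ge2$, Bencs, Borb\'enyi and Csikv\'ari \cite{BBC23} computed the free energy, extending work of Helmuth, Jenssen and Perkins \cite{HJP23}. The low-temperature regime on trees and random regular graphs is treated in \cite{BGPZ26}. For general degrees, the Ising model has been solved \cite{DM10,DGH14}. For $q>2$, Can and van der Hofstad \cite{CH25} reduce the free energy to that of an Ising model with fields of both signs, and evaluate it for regular graphs, high fields or low temperatures.

\smallskip\noindent{\bf Smoothing.} The threshold $q_c(\tau)$ is not ours. It appears in the mean-field calculations \cite{IT02,KBH13}, and in the theorem of Giardin\`a, Giberti, van der Hofstad, Janssen and Maitra \cite{GGHJM25} on annealed rank-one graphs with Pareto weights, which is the closest rigorous result. In that model the spins interact through a weighted complete graph. For the configuration model itself, the cavity calculation of \cite{DGM04} predicts a continuous transition when the second moment is infinite. Theorem~\ref{thm:order} shows that the mean-field threshold is the correct one on the quenched graph.

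\subsection{Proof ideas}

The random-cluster measure is percolation weighted by $q^s$. In the window this weight is singular, because the number of unicyclic clusters grows like $\log n$. We therefore treat $u$ and $s^*$ separately. The factor $q^u$ is computed by counting cycles, after the clusters of the $K$ largest hubs have been removed. The factor $q^{s^*}$ is controlled by the two-spin model of \cite{BBC23}. Its average over the graph is a one-dimensional integral, and this integral produces $q_c(\tau)$.

To pass from averages to a typical graph we use small subgraph conditioning \cite{RW92,J95}. The second moment is obtained by contracting the edges that two replicas share, which turns them into independent critical configuration models. The use of contracted ``blobs'' is borrowed from \cite{BBSW14}.

\subsection{Open problems}
\begin{enumerate}[(i)]
\item The condition in Theorem~\ref{thm:order}(b) is sufficient, but we do not expect it to be necessary. Which degree laws give a continuous transition for $2<q<q_c(\tau)$?
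\item The borderline case $q=q_c(\tau)$ is not treated here.
\item Theorem~\ref{thm:window} should extend to the clusters viewed as metric spaces.
\end{enumerate}

\section{Counting estimates}\label{sec:count}

In this section $\omega$ is percolation with parameter $p\in(0,1]$ on $\CM(\boldsymbol d)$. Given the set of its half-edges, $\omega$ is again a configuration model \cite{F07}.

\subsection{Cycles}

A \emph{transition} is a pair of half-edges at the same vertex. A \emph{cycle system} is a set of disjoint transitions whose half-edges are paired among themselves by edges of $\omega$. It splits into closed trails. For real $k\ge1$, let $Y_k$ be the sum of $(k-1)^{\#\text{trails}}$ over all cycle systems, including the empty one.

\begin{lemma}\label{lem:cycles}
We have $Y_k\ge k^{u+\cx}$. If $\nu^*=\ell^{2/\ell}Q/\ell$ satisfies $p\nu^*<1$, then $\E[Y_k]\le(1-p\nu^*)^{-(k-1)/2}$.
\end{lemma}

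\begin{proof}
For the first claim, choose one cycle in each component that is not a tree, and sum over the subsets of these cycles.

Let $T_j$ be the number of sets of $j$ disjoint transitions. The polynomial $\sum T_jx^j$ is a product of matching polynomials of complete graphs, so its roots are real and negative \cite{HL72}. Its degree is at most $\ell/2$, and $T_1=Q/2$. Maclaurin's inequality gives $T_j\le\binom{\ell/2}{j}(Q/\ell)^j$.

For $j$ given transitions, the sum of $(k-1)^{\#\text{trails}}$ over the matchings of their half-edges is $(k-1)(k+1)\cdots(k+2j-3)$. Each matching is present with probability $p^j/\prod_{i<j}(\ell-2i-1)$. So the systems with $j$ transitions contribute at most
\begin{equation}\label{eq:negbin}
\Big(\frac{pQ}{\ell}\Big)^j\binom{j-1+(k-1)/2}{j}\prod_{i=0}^{j-1}\frac{\ell-2i}{\ell-2i-1}.
\end{equation}
The logarithm of the last product is convex in $j$, vanishes at $j=0$, and is at most $\log\ell$ at $j=\ell/2$. Hence the product is at most $\ell^{2j/\ell}$. Summing over $j$ completes the proof.
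\end{proof}

Let $m$ be the number of half-edges of the 2-core at vertices of core degree at least three, and put $\rho=(2J+1)/(m+1)$. The \emph{kernel} is the 2-core with its isolated cycles removed and its vertices of degree two suppressed. It has $m/2$ edges and at most $m/3$ vertices, so $m\le6\,\ex$.

\begin{lemma}\label{lem:core}
Condition on the edges outside the 2-core, on the set of half-edges in it, and on the kernel. For each $k\ge1$, the conditional expectation of $k^u$ lies between $c\rho^{(k-1)/2}$ and $C\rho^{(k-1)/2}$, where $c$ and $C$ depend only on $k$.
\end{lemma}

\begin{proof}
Given the first two items, the core is a uniform matching of its half-edges. Generate it by matching the $m$ half-edges first, and then inserting the $J-m/2$ vertices of degree two one at a time. The $i$th vertex either subdivides one of $m+2i-2$ oriented edges or forms a loop, all choices being equally likely. Thus $u$ is a sum of independent indicators with means $1/(m+2i-1)$, independent of the kernel. These means have sum $\frac12\log\rho+O(1)$, and their squares have bounded sum.
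\end{proof}

We shall repeatedly use the following path count. Suppose that $\Delta=\ell-pQ\ge\ell^{2/3}$, and put $k_0=\lfloor\ell^{0.4}\rfloor$. Any $j=o(\sqrt\ell)$ prescribed edges are present with probability $(1+o(1))(p/\ell)^j$. Hence the expected number of paths with $k_0$ edges is smaller than every power of $1/\ell$. The expected number of shorter paths between two given half-edges is at most $(1+o(1))/\Delta$.

Every complex component contains a \emph{bicycle}, that is, a subdivided theta graph, dumbbell or figure eight. If there is no path with $k_0$ edges, each bicycle has at most $3k_0$ edges. The expected number of bicycles of this size is at most
\begin{equation}\label{eq:bicycle}
C\Big(\frac{(\sum d_v^3)^2}{\Delta^3}+\frac{\sum d_v^4}{\Delta^2}\Big)\le C(\gamma+\gamma^{2/3}),\qquad\text{where }\gamma=\frac{(\sum d_v^3)^2}{\Delta^3}.
\end{equation}

\begin{lemma}\label{lem:sub}
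Let $p=1$, $\Delta\ge\ell^{2/3}$, $\gamma\le1$ and $\eps=\Delta/\ell$. Give the vertices weights $w_v\ge0$. Uniformly as $\ell\to\infty$,
\begin{enumerate}[(i)]
\item $\E[q^u]\le(1+o(1))\eps^{-\kappa}$;
\item $\E[q^u;s^*>0]\le(C\gamma^{2/3}+o(1))\eps^{-\kappa}$;
\item $\E[q^u\sum_{\mathcal C}w(\mathcal C)^2]\le C\eps^{-\kappa}\big(\sum w_v^2+(\sum w_vd_v)^2/\Delta\big)$, where $\mathcal C$ runs over the components;
\item if $\eps\le1/2$, then $\E[q^u;s^*=0]\ge(1-C\gamma^{1/8}-o(1))\eps^{-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:cycles}. Now condition on the presence of a given connected subgraph with at most $3k_0$ edges. The other half-edges form a configuration model whose ratio $Q/\ell$ is at most $1-\eps/2$. By Lemma~\ref{lem:cycles} applied to the other components, the conditional expectation of $q^u$ is at most $C\eps^{-\kappa}$. Summing over bicycles and paths of length $k_0$ gives (ii). Summing over paths between two vertices, and over paths of length $k_0$, gives (iii).

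For (iv), note that $Y_q=q^u$ on $\{s^*=0\}$. Let $L=\gamma^{-1/8}$ and $j\le L/\eps$, and choose $j$ transitions independently and uniformly. They lie at distinct vertices except with probability at most $j^2\sum d_v^4/Q^2\le CL^2\gamma^{2/3}$. The total degree $d^\circ$ of their vertices has mean at most $j\sum d_v^3/Q\le2L\sqrt{\gamma\Delta}$. So $d^\circ\le\gamma^{1/4}\sqrt\Delta$ except with probability at most $2L\gamma^{1/4}$.

Given that such transitions form a cycle system, $s^*>0$ requires one of three further subgraphs: a bicycle disjoint from the system, a path from the system to itself, or a path from the system to another cycle. By the path count, the conditional probability of this is at most
\[
C\Big(\gamma^{2/3}+\frac{(d^\circ)^2}{\Delta}+\frac{d^\circ\sum d_v^3}{\Delta^2}\Big)+o(1)\le C\gamma^{1/2}+o(1).
\]
Counting as in \eqref{eq:negbin}, we obtain
\[
\E[q^u;s^*=0]\ge(1-C\gamma^{1/8}-o(1))\sum_{j\le L/\eps}(1-\eps)^j\binom{j-1+\kappa}{j}.
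\]
By Markov's inequality for the negative binomial law, the sum is at least $(1-\kappa/L)\eps^{-\kappa}$.
\end{proof}

\subsection{A two-spin bound}

Let $\cD_\delta$ be the event that each tree cluster has total degree at most $\delta\ell$, and that the other clusters together have total degree at most $\delta\ell$. Degrees are measured in $G$. This event is decreasing, and it is unaffected by re-matching the 2-core. For $r\ge2$ put
\begin{equation}
f(x)=\sum_v\log g_r(d_v,x)-\frac\ell2\log\Big(1+\frac{(r-1)x^2}{p}\Big).
\end{equation}

\begin{lemma}\label{lem:spin}
We have $\E[r^{\ex}]\le C\sqrt\ell\exp(\sup_{x\ge0}f(x))$. Moreover, for $\bar p<1$ and $0<x_0<1/(r-1)$ there are $\delta,c>0$ such that, for all $p\le\bar p$,
\begin{equation}\label{eq:spin}
\E[r^{\ex}2^u;\cD_\delta]\le C\sqrt{\ell/p}\int_0^{x_0}\e^{f(x)}\,dx+C\e^{-c\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let the spins $\sigma_v$ be independent, equal to $\sqrt{r-1}$ with probability $1/r$ and to $-1/\sqrt{r-1}$ otherwise. They have mean zero and variance one, and all their moments are non-negative. The product $\prod_{vv'\in\omega}(1+\sigma_v\sigma_{v'})$ vanishes unless the spins are constant on clusters. For a cluster with $j$ more edges than vertices, the two constant values have weights $r^j$ and $(r/(r-1))^j$. So the configurations that are positive on all complex clusters have total weight $r^{\ex}2^u$.

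After normalizing these weights, the spins of the tree clusters are independent and distributed as $\sigma_v$. On $\cD_\delta$, Chebyshev's inequality shows that at least half of the weight has $|\bar\sigma|\le C\sqrt\delta$, where $\bar\sigma=\sum d_v\sigma_v/\ell$.

Let $T$ be a standard normal variable divided by an independent $\chi_{\ell+1}$ variable. Its density is at most $C\sqrt\ell(1+t^2)^{-\ell/2-1}$, and $\E[T^{2j}]=(2j-1)!!/\prod_{i<j}(\ell-2i-1)$ for $2j\le\ell$. Expanding both products gives, for fixed spins,
\begin{equation}\label{eq:wick}
\E\prod_{vv'\in\omega}(1+\sigma_v\sigma_{v'})=\E\prod_{vv'\in G}(1+p\sigma_v\sigma_{v'})=\E\prod_v(1+\sqrt p\,T\sigma_v)^{d_v}.
\end{equation}
Put $x=t\sqrt{p/(r-1)}$. The spin average of the last product at $T=t$ is $\prod_vg_r(d_v,x)$. Also $|g_r(k,-x)|\le g_r(k,x)$ for $x\ge0$, since $g_r(k,\cdot)$ has non-negative coefficients. This proves the first bound.

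For \eqref{eq:spin}, average \eqref{eq:wick} only over spins with $|\bar\sigma|\le C\sqrt\delta$. For $|x|\le x_0$ the integrand is positive, so we may drop this restriction again. For $|x|>x_0$ we have $|t|>x_0$. Since $\sigma_v^2=1+\sigma_v(r-2)/\sqrt{r-1}$, the inequality of the means gives
\[
\prod_v|1+\sqrt p\,t\sigma_v|^{d_v}\le\big(1+pt^2+C|\bar\sigma|(1+t^2)\big)^{\ell/2}\le\big((1-c)(1+t^2)\big)^{\ell/2}
\]
if $\delta$ is small. This range therefore contributes at most $C\e^{-c\ell}$.
\end{proof}

To expand $f$ near zero, let
\[
\chi_r(y)=\log\frac{\e^{(r-1)y}+(r-1)\e^{-y}}{r}-\frac{(r-1)y^2}{2},\qquad\text{so that}\qquad\chi_r'(y)=(r-1)(\Gamma_r(y)-y).
\]
Then $|\chi_r'(y)|\le C\min(y,y^2)$, and integration by parts gives $\int_0^\infty\chi_r(v^{-\alpha})\,dv=(r-1)I_\tau(r)$.

\begin{lemma}\label{lem:expand}
For small $x$, uniformly in $k\geq 0$ and locally uniformly in $r\ge2$,
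\begin{equation}\label{eq:g}
\log g_r(k,x)=\tfrac12(r-1)k(k-1)x^2+\chi_r(kx)+O(k^2x^3).
\end{equation}
Under Assumption~\ref{ass}, for every $\eta>0$, all large $n$ and $z=n^\alpha x$,
\begin{equation}\label{eq:chi}
\sum_v\chi_r(d_vx)\le\big(b(r-1)I_\tau(r)+\eta\big)z^{\tau-1}+C_\eta(z^2+nx^3).
\end{equation}
\end{lemma}

\begin{proof}
Write $g_r(k,x)=\E\exp(k\log(1+x\sigma'))$ with $\sigma'=\sqrt{r-1}\,\sigma_v$. If $kx\ge1$, replacing $\log(1+x\sigma')$ by $x\sigma'$ changes $\log g_r$ by $O(kx^2)=O(k^2x^3)$. If $kx\le1$, we keep the next Taylor term, which contributes $-(r-1)kx^2/2+O(k^2x^3)$. This gives \eqref{eq:g}.

For \eqref{eq:chi}, compare with the Riemann sum $\sum_{i\ge1}\chi_r((b/i)^\alpha z)$. It equals $(b(r-1)I_\tau(r)+o(1))z^{\tau-1}$ as $z\to\infty$, and is $O(z^2)$ for bounded $z$. In both sums, the indices $i<K$ contribute $O(z^2)$ and the indices $i>n/K$ contribute $O(nx^3)$. By Assumption~\ref{ass}(ii) and the bound on $\chi_r'$, the remaining parts differ by an arbitrarily small multiple of $z^{\tau-1}$ when $K$ is large.
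\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

\subsection{Continuity}

Switching two edges of $G$, or changing the state of one edge, changes $nM_L$ by $O(L)$. By the Azuma--Hoeffding inequality \cite{W99}, $M_L$ is exponentially concentrated under $\PR$. Its mean tends to the corresponding probability for a branching process \cite[Chapter 4]{H24}. Hence, for each $\eta>0$, there are $\pi'>\pi_c$, $L$ and $c>0$ such that, for large $n$,
\begin{equation}\label{eq:conc}
\PR(M_L\ge\eta)\le\e^{-cn}\qquad\text{for all }\pi\le\pi'.
\end{equation}
The degrees are uniformly integrable. So for each $\delta>0$ there is a $\delta'>0$ such that $\{M_L\le\delta'\}\subset\cD_\delta$ for every fixed $L$ and large $n$.

For any $\eta'>0$, with high probability $G$ has at most $\eta'n$ vertex-disjoint cycles, and then $s\le\ex+\eta'n$. Since $Z_G\ge1$, H\"older's inequality with $a=\log q/\log r<1$ gives, for any event $\mathcal E$,
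\begin{equation}\label{eq:holder}
\E[\phi_{G,\pi}(\mathcal E,\,M_L\ge\eta)]\le o(1)+q^{\eta'n}\,\E[r^{\ex};\mathcal E]^{a}\,\PR(M_L\ge\eta)^{1-a}.
\end{equation}

\begin{proof}[Proof of part (b)]
Consider
\begin{equation}\label{eq:usc}
\log g_r(k,x)-\tfrac k2\log\big(1+(r-1)x^2/p\big).
\end{equation}
This is a continuous function of $(x,r,p)$, with $x\in[0,\infty]$ and values in $[-\infty,\infty)$. It is at most $Ck$, locally uniformly in $(r,p)$. By Fatou's lemma and compactness, the hypothesis implies that for each $\eta'>0$ we have $\sup_xf(x)\le\eta'n$ when $p=\pi$ is close to $\pi_c$ and $n$ is large. Then $\E[r^{\ex}]\le\e^{2\eta'n}$ by Lemma~\ref{lem:spin}.

Given $\eta$, take $L$ and $c$ from \eqref{eq:conc}, and choose $\eta'$ much smaller than $c$. With $\mathcal E$ the whole space, the right side of \eqref{eq:holder} tends to zero. Thus $\Theta(\pi)\le\eta$ for some $\pi>\pi_c$.
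\end{proof}

\begin{proof}[Proof of part (c)]
Let $\mu=\E[D]$. By \eqref{eq:g}, the terms of order $x^2$ in $\Phi_r$ cancel, and for small $x$,
\begin{equation}\label{eq:Phi}
\Phi_r(x)\le\E[\chi_r(Dx)]+C\,\E[D^2]x^3+C\mu\nu^2x^4,
\end{equation}
where $C$ does not depend on $D$. Also $\E[\chi_r(Dx)]\sim b(r-1)I_\tau(r)x^{\tau-1}$ as $x\to0$, and $\chi_r/(r-1)$ increases with $r$. So for $2<r_1<q_c(\tau)$, we have $\Phi_r\le0$ on an interval $(0,x_0]$ that does not depend on $r\in[2,r_1]$.

Bonami's two-point inequality \cite{B70} gives $g_2(k,x)\le(1+(k-1)x^2)^{k/2}$ for $k\ge1$. Apply Jensen's inequality to the size-biased law of $D$, which is not degenerate. This yields $\Phi_2<0$ on $(0,\infty]$. By the semicontinuity following from \eqref{eq:usc}, $\Phi_r<0$ on $[x_0,\infty]$ for $r$ close to $2$. This proves the first claim.

Now let $D=\lceil LY\rceil$, $\max(q,2)<r<q_c(\tau)$ and $x=y/L$. We have $g_r(k,x)\le(1+(r-1)x)^k$ and $\nu\ge L-1$. Hence $\Phi_r(x)<0$ when $x>2/(\nu-r+1)$, which covers $y\ge3$ if $L$ is large. For $y\le3$, \eqref{eq:Phi} and the bound on $\chi_r'$ give
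\[
\Phi_r(x)\le(\tau-1)y^{\tau-1}\int_y^\infty\chi_r(v)v^{-\tau}\,dv+\frac{Cy^3}{L}.
\]
The function $\Gamma_r$ is first convex and then concave, so $\chi_r$ is first positive and then negative. The integral is negative at $y=0$ because $r<q_c(\tau)$. It is therefore at most $-c$ on $[0,3]$, and $\Phi_r\le0$ for large $L$.
\end{proof}

\subsection{Discontinuity}\label{sec:jump}

\begin{proof}[Proof of part (a)]
We start with \eqref{eq:gap}. Take $r>q$. For $p\le\pi_1<\pi_c$, Lemma~\ref{lem:expand} gives $f(x)\le-cnx^2+Cnx^{\tau-1}\le0$ on some interval $[0,x_0]$. So $\E[r^{\ex};\cD_\delta]=O(\sqrt\ell)$ by \eqref{eq:spin}, with $\delta$ independent of $p$. Now \eqref{eq:gap} follows from \eqref{eq:conc} and \eqref{eq:holder}.

Next fix $\bar\pi>\pi_c$ with $\bar\pi^2\nu<1$, and let $\pi_c<\pi\le\bar\pi$. Let $D^*+1$ have the size-biased law of $D$, so that $\E[D^*]=\nu$ and $\PR(D^*\ge x)\sim b^*x^{2-\tau}$ for some $b^*>0$. Let $h_0>0$ be the survival probability of $\pi$-percolation on the Galton--Watson tree with offspring $D^*$.

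Cut this tree at depth $R$. Mark each vertex at that depth independently with probability $h_0$, and wire the marked vertices together. Let $t_R$ be the random-cluster probability, given the tree and the marks, that the root is connected to a marked vertex. The series and parallel laws give
\begin{equation}\label{eq:rec}
t_{R+1}\overset{d}{=}\Gamma_q\Big(\sum_{i=1}^{D^*}\Gamma_q^{-1}(\pi t_R^{(i)})\Big),
\end{equation}
with independent copies $t_R^{(i)}$. Indeed, two branches with connection probabilities $t$ and $t'$ combine to
\[
t\oplus t'=\frac{t+t'+(q-2)tt'}{1+(q-1)tt'}=\Gamma_q\big(\Gamma_q^{-1}(t)+\Gamma_q^{-1}(t')\big).
\]
Write $h_R=\E[t_R]$ and $m_R=\E[t_R^2]$. Domination gives $h_R\ge h_0$.

Consider the ball of radius $R+1$ around a uniform vertex of $G$. Outside it, $\phi_{G,\pi}$ dominates $\pi$-percolation on a configuration model. That percolation has a unique giant, and the boundary vertices belong to it asymptotically independently, with probability $h_0$ \cite{J09,H24}. Monotonicity in the boundary condition therefore gives $\Theta(\pi)\ge\pi\,\PR(D\ge1)\,h_R$ for every $R$. It remains to find $h_*>0$, not depending on $\pi$, with $\sup_Rh_R>h_*$.

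For $t_i\le\bar\pi$, induction on $k$ shows that $T=t_1\oplus\dots\oplus t_k$ satisfies
\[
\Big|T-\sum_it_i\Big|\le C\sum_{i<j}t_it_j,\qquad T^2\le\sum_it_i^2+C\sum_{i<j}t_it_j .
\]
Also $T\le1$. So given $D^*=k$, the mean of \eqref{eq:rec} differs from $k\pi h_R$ by at most $C\min(k^2h_R^2,kh_R)$. Averaging over $D^*$ gives
\begin{equation}\label{eq:hm}
h_{R+1}\ge h_R-Ch_R^{\tau-2},\qquad m_{R+1}\le\bar\pi^2\nu\,m_R+Ch_R^{\tau-2}.
\end{equation}
Suppose that $h_R\le h_*$ for all $R$, with $h_*$ small. Then \eqref{eq:hm} gives $\limsup_Rm_R/h_R\le Ch_*^{\tau-3}$.

If $h_R\to0$, $m_R/h_R\to0$ and $k\pi h_R\to y$, then the sum in \eqref{eq:rec} with $k$ terms has mean $y+o(1)$ and variance $o(1)$. The bound $C\min(k^2h_R^2,kh_R)$ controls the contribution of small and large $y$. Hence, in this limit and uniformly in $\pi$,
\[
h_{R+1}-\pi\nu h_R=\big((\tau-2)b^*I_\tau(q)+o(1)\big)(\pi h_R)^{\tau-2}.
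\]
Since $I_\tau(q)>0$ and $\pi\nu>1$, a small enough $h_*$ forces $h_{R+1}\ge h_R+ch_0^{\tau-2}$ for all large $R$. This is impossible.
\end{proof}

If instead $\E[D^3]<\infty$, then \eqref{eq:hm} holds with $h_R^2$ in place of $h_R^{\tau-2}$. Expanding $\oplus$ to second order and using dominated convergence gives
\[
h_{R+1}-\pi\nu h_R=\big(\tfrac12(q-2)\E[D^*(D^*-1)]+o(1)\big)(\pi h_R)^2 .
\]
The same argument then proves Remark~\ref{rem:third}.

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

\subsection{The truncated first moment}

We will contract edges, so we allow the vertices to have integer weights $w_v\ge1$. The size of a cluster is then its total weight.

\begin{definition}\label{def}
A sequence of triples $(\boldsymbol d,\boldsymbol w,p_n)$ with $p_n\to p\in(0,1]$ is \emph{critical} if the following hold for some $A_n$ proportional to $n^\alpha$.
\begin{enumerate}[(i)]
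\item The measures $n^{-1}\sum_v\delta_{(d_v,w_v)}$ converge weakly and with their second moments. If $p=1$, the limit charges $\{d=1\}$.
\item With the degrees in decreasing order, $pd_i/A_n\to\theta_i$ and $\lim_K\limsup_nA_n^{-3}\sum_{i>K}d_i^3=0$.
\item $p_n(p_nQ-\ell)/A_n^2\to\lambda$.
\end{enumerate}
For such a sequence we put $\eps_n=A_n^2/(p\ell)$ and $B_n=p\sum_vd_vw_v/A_n$.
\end{definition}

The triple $(\boldsymbol d,\boldsymbol 1,\pi_n)$ of Theorem~\ref{thm:window} is critical with $A_n=\pi_cn^\alpha$, and the definitions of $\eps_n$ and $B_n$ agree with \eqref{eq:window}.

\begin{lemma}\label{lem:mom}
For percolation on a critical triple, $\E[(\eps_n\rho)^a]$ and $\E[k^{\cx}]$ are bounded in $n$, for all $a,k\ge1$.
\end{lemma}

\begin{proof}
Fix $K$ with $\sum_{i\le K}\theta_i^2>\lambda$, and split the first $K$ vertices into leaves. The new sequence has $\ell-p_nQ\ge cn^{2\alpha}$ and $\gamma\le C$. All but at most $K$ of the original clusters are unchanged. So Lemma~\ref{lem:cycles} gives
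\begin{equation}\label{eq:poly}
\E[k^{u+\cx}]\le C\eps_n^{-(k-1)/2}\qquad\text{for every }k\ge1 .
\end{equation}
With Lemma~\ref{lem:core}, this proves the first claim.

For $j\le\log n$, counting sets of $j$ disjoint bicycles as in \eqref{eq:bicycle} shows that $\PR(\cx\ge K+j)$ is at most $2C^j/j!$ plus a superpolynomially small term. In particular $\PR(\cx\ge K+\log n)$ is superpolynomially small. The contribution of that event to $\E[k^{\cx}]$ vanishes, by \eqref{eq:poly} and the Cauchy--Schwarz inequality.
\end{proof}

We need the following result on critical triples with $p_n=1$, from the proofs of Theorems 1 and 2 of \cite{DHLS20}. Explore the graph one edge at a time, and start each new component at a vertex chosen proportionally to its degree. Measure time in units of $\ell/A_n$ and space in units of $A_n$. Then the exploration walk, the discovery times of the vertices $1,2,\dots$ and the counting process of surplus edges converge jointly to $S$, $(\zeta_i)$ and the marks. The intervals during which the large components are explored converge to the excursion intervals.

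Write $\cG_K^n$ for the union of the components of the first $K$ vertices. A vertex $v$ is found by time $t$ with probability at most $Ctd_v/A_n$. Hence the vertices $v>L$ contribute negligibly to $A_n^{-2}\sum_{v\in\cG^n_K}d_v(d_v-2)$ as $L\to\infty$. Also, the weight found by time $t$ is $(t+o_\PR(1))B_n$. This follows from the law of large numbers for the vertices with bounded $(d_v,w_v)$, and from uniform integrability for the others. Consequently, the sizes divided by $B_n$ and the surpluses of the components in $\cG^n_K$ converge to the lengths and numbers of marks in $\cG_K$, jointly with
\begin{equation}\label{eq:input}
A_n^{-2}\sum_{v\in\cG_K^n}d_v(d_v-2)\ \xrightarrow{\ \mathcal L\ }\sum_{i:\,\zeta_i\in\cG_K}\theta_i^2 .
\end{equation}

From now on $F$ is bounded, non-negative and Lipschitz. Put
\[
X^M(F)=\eps_n^\kappa\,q^{s(\omega)}F(\mathbf x_n)\ind_{\{s^*(\omega)\le M\}} .
\]
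Define $\Psi_K^M(F)$ as in \eqref{eq:Psi}, restricted to the event that the excursions in $\cG_K$ with at least two marks carry at most $M$ marks in total.

\begin{proposition}\label{prop:first}
For every $q>1$ and $M$, the limit $\Psi^M(F)=\lim_K\Psi_K^M(F)$ exists, and $\E[X^M(F)]\to\Psi^M(F)$ for every critical triple.
\end{proposition}

\begin{proof}
First let $p_n=1$. Given $\cG_K^n$, the rest of the graph is a configuration model, whose parameters we denote with primes. Since $\cG_K^n$ has at most $K$ components, $\sum_{v\in\cG^n_K}(d_v-2)\ge-2K$. Therefore, surely,
\[
\Delta'=\sum_{v\in\cG_K^n}d_v(d_v-2)-(Q-\ell)\ge\sum_{i\le K}(d_i-2)^2-4K-(Q-\ell)=A_n^2\Big(\sum_{i\le K}\theta_i^2-\lambda+o(1)\Big).
\]
So Lemma~\ref{lem:sub} applies to the rest, and $\gamma'$ is uniformly small when $K$ is large. By \eqref{eq:input}, $\eps'/\eps_n$ converges in law to the expression in parentheses in \eqref{eq:Psi}.

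On $\{s^*\le M\}$, we have $s(\cG_K^n)\le M+K$, and the complex components of the rest contribute a factor at most $q^M$. By Lemma~\ref{lem:sub}(i) and (ii),
\begin{equation}\label{eq:cond}
\E[X^M(1)\mid\cG_K^n]\le(1+\eta_K)\,q^{s(\cG_K^n)}(\eps'/\eps_n)^{-\kappa}\ind_{\{s^*(\cG_K^n)\le M\}}
\end{equation}
for large $n$, where $\eta_K\to0$ as $K\to\infty$. By (iv), the reverse inequality with $1-\eta_K$ holds when $\eps'\le1/2$, which is the case with high probability. The right side of \eqref{eq:cond} is bounded uniformly in $n$.

Dropping the components outside $\cG_K^n$ moves $\mathbf x_n$ by at most the $\ell^2$ norm of their re-scaled sizes. By Lemma~\ref{lem:sub}(iii), the weighted mean square of this norm is $O(A_n^2/\Delta')+o(1)$, which is small for large $K$. After enlarging $\eta_K$, bounded convergence gives
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\big|\E[X^M(F)]-\Psi_K^M(F)\big|\le\eta_K\Psi_K^M(1),
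\end{equation}
uniformly over $F$ with bounded Lipschitz norm. Taking first $F=1$ and then general $F$ shows that both limits exist and agree.

For general $p_n$, condition on the degree sequence $\tilde{\boldsymbol d}$ of $\omega$. Any $k\le4$ given half-edges are open with probability $p_n^k+O(1/\ell)$. A second moment calculation gives $\tilde d_i=p_nd_i+O_\PR(n^{\alpha/2})$, the convergence of the empirical measures, and
\[
\sum_v\tilde d_v(\tilde d_v-2)=p_n(p_nQ-\ell)+O_\PR(n^{3\alpha/2}).
\]
So $(\tilde{\boldsymbol d},\boldsymbol w,1)$ is critical in probability, with asymptotically the same $\eps_n$ and $B_n$. Passing to subsequences, we obtain $\E[X^M(F)\mid\tilde{\boldsymbol d}]\to\Psi^M(F)$ in probability. These variables are at most $Cq^M\E[(\eps_n\rho)^\kappa\mid\tilde{\boldsymbol d}]$ by Lemma~\ref{lem:core}. They are uniformly integrable by Lemma~\ref{lem:mom}.
\end{proof}

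\subsection{Tightness of the surplus}

This is the only step that uses $q<q_c(\tau)$.

\begin{proposition}\label{prop:tail}
In the setting of Theorem~\ref{thm:window} there are $\delta,c,C>0$ such that, for all large $n$ and all $M$,
\[
\eps_n^\kappa\,\E[q^s;\,\cD_\delta,\,s^*>M]\le C\e^{-cM}.
\]
\end{proposition}

\begin{proof}
Choose $\max(q,2)<r<q_c(\tau)$, so that $I_\tau(r)<0$. For $p=\pi_n$ we have $Q-\ell/p=O(n^{2\alpha})$, and $nx^3=z^{\tau-1}x^{4-\tau}$. Lemma~\ref{lem:expand} therefore gives an $x_0>0$ with
\[
f(x)\le Cz^2-cz^{\tau-1}\qquad\text{for }0\le x\le x_0,\quad z=n^\alpha x .
\]
Since $\tau-1>2$, \eqref{eq:spin} yields
\begin{equation}\label{eq:t1}
\E[r^{\ex}2^u;\cD_\delta]\le C\sqrt\ell\,n^{-\alpha}\le C\eps_n^{-1/2}.
\end{equation}

Now let $j\ge2$, and delete each edge of $\omega$ independently with probability $1/j$. If $J\le j$, the whole 2-core survives with probability at least $1/4$, and then $\ex$ and $u$ are unchanged. For $p=\pi_n(1-1/j)$ we have $f(x)\le C-c\ell x^2/j$ on $[0,x_0]$. As $\cD_\delta$ is decreasing, \eqref{eq:spin} gives
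\begin{equation}\label{eq:t2}
\E[r^{\ex}2^u;\cD_\delta,J\le j]\le C\sqrt j .
\end{equation}

By Lemma~\ref{lem:core}, we may replace $2^u$ by $\rho^{1/2}$ in \eqref{eq:t1} and \eqref{eq:t2}, and $\rho\ge(J+1)/(6\,\ex+1)$. Put $y=\eps_n(J+1)$. Let $\mathcal E_0=\{y>1\}$ and $\mathcal E_i=\{2^{-i}<y\le2^{1-i}\}$ for $i\ge1$. For $q<r'<r$ we conclude that
\[
\E[(r')^{\ex};\cD_\delta\cap\mathcal E_i]\le C\qquad\text{for all }i\ge0 .
\]
On $\mathcal E_i$ with $i\ge1$ we have $\eps_n\rho\le2^{2-i}$. So for $q<q'<r'$, H\"older's inequality and Lemma~\ref{lem:mom} give
\[
\E\big[(q')^{\ex}q^{\cx}(\eps_n\rho)^\kappa;\cD_\delta\cap\mathcal E_i\big]\le C2^{-i\kappa}\qquad\text{for all }i\ge0 .
\]
Sum over $i$, and use Lemma~\ref{lem:core} to replace $\rho^\kappa$ by $q^u$. Since $s^*>M$ implies $\ex>M/2$, the claim follows with $\e^{-c}=(q/q')^{1/2}$.
\end{proof}

By \eqref{eq:conc} and \eqref{eq:poly}, $\E[X^M(1);\cD_\delta^c]\to0$ for each $M$. Hence $\Psi(F)=\lim_M\Psi^M(F)$ is finite.

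The error in Lemma~\ref{lem:sub}(iv) does not depend on $M$. So the lower bound in the proof of Proposition~\ref{prop:first} gives, for all large $K$ and all $M<M'$,
\[
\Psi_K^{M'}(1)-\Psi_K^M(1)\le2\big(\Psi^{M'}(1)-\Psi^M(1)\big).
\]
We may therefore exchange the limits in $K$ and $M$. Together with \eqref{eq:approx}, this shows that $\Psi_K\to\Psi$ in the bounded Lipschitz metric, so $\Psi$ is a finite measure on $\ell^2_\downarrow$. The largest cluster is at least as large as those in $\cG_K^n$. The same lower bound thus shows that $\Psi(\mathbf x\ne0)=\Psi(1)>0$. This proves the first part of Theorem~\ref{thm:window}, with $\mathbb Q=\Psi/\Psi(1)$.

\subsection{Two replicas}

Let $\omega$ and $\omega'$ be conditionally independent $\pi_n$-percolations on $G$, and let $\beta=\omega\cap\omega'$. Let $\cB$ record the edges of $\beta$ and, for every half-edge, which of $\omega$ and $\om'$ contain it. Given $\cB$, the half-edges of $\omega\setminus\beta$ and those of $\omega'\setminus\beta$ are matched uniformly and independently.

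Call the clusters of $\beta$ \emph{blobs}, and let $H$ be obtained from $\omega$ by contracting them. Given $\cB$, the graph $H$ is a configuration model. A blob $B$ has a degree $D_B$ in it, and its weight is its number of vertices. Comparing surpluses cluster by cluster gives
\begin{equation}\label{eq:contract}
s(\omega)=s(\beta)+s(H),\qquad\max\{s^*(\beta),s^*(H)\}\le s^*(\omega)\le s^*(H)+2s(\beta).
\end{equation}

\begin{lemma}\label{lem:blob}
The blob degrees and weights satisfy Definition~\ref{def} in probability, with $p_n=1$, with the same $A_n$, $\boldsymbol\theta$ and $\lambda$, and with a non-random limit in \textup{(i)}.
\end{lemma}

\begin{proof}
Give vertex $v$ a set of $d_v+1$ slots, and let $T_B$ be the number of slots in $B$. It bounds both the degree and the weight of $B$. The graph $\beta$ is percolation with parameter $\pi_n^2$, and $\pi_n^2\nu_n\to1/\nu<1$. Up to a superpolynomially small probability, it has no path longer than $(\log n)^2$.

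The sums $\sum T_B^2$ and $\sum T_B^3$ count pairs and triples of slots in a common blob. Join such slots by a minimal tree, and sum over the trees. Each vertex of tree degree two without a chosen slot costs a factor $\pi_n^2\nu_n(1+o(1))$. At every other vertex, two slots and tree edges meet, except for one vertex with three in the case of triples. This gives
\begin{equation}\label{eq:tree}
\E\sum_BT_B^2\le Cn,\qquad\E\sum_{B\cap\{1,\dots,K\}=\varnothing}T_B^3\le C\sum_{v>K}(d_v+1)^3 .
\end{equation}
In the first sum, the pairs whose path is longer than $L$ or visits a degree above $L$ contribute $\eta(L)n$, where $\eta(L)\to0$. Each vertex occurs in at most $C(L)$ of the other pairs. Also, at most $\sum T_B^2/L'$ vertices lie in blobs with $T_B>L'$. So $T_B^2$ is uniformly integrable. Together with the local convergence of $G$ \cite[Chapter 4]{H24}, this proves (i).

For (ii) and (iii), start from the degree sequence of $\omega$, which is critical by the proof of Proposition~\ref{prop:first}. Reveal the edges of $\omega$ in uniform random order, contracting each in turn. Then $\beta$ is reached after an independent binomial number of steps, and with high probability at least $cn$ half-edges remain unpaired throughout.

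Let $U=\sum_BD_B(D_B-2)$ for the current blobs. Joining two blobs of degrees $a$ and $a'$ changes $U$ by $2(a-2)(a'-2)$, while an edge within a blob of degree $a$ changes it by $-4(a-2)$. Stop if $\sum T_B^3$ exceeds $Ln^{3\alpha}$, or if $|U|$ exceeds $Ln^{2\alpha}$. The first sum only increases, so by \eqref{eq:tree} it is unlikely to cause a stop when $L$ is large.

Before the stop, one step changes $U$ with conditional mean and second moment
\[
O\Big(\frac{U^2+\sum T_B^4}{n^2}\Big)=O(n^{4\alpha-2})\qquad\text{and}\qquad O\Big(\frac{(\sum T_B^3)^2}{n^2}\Big)=O(n^{6\alpha-2}).
\]
There are $O(n)$ steps and $\alpha<1/2$. By Doob's inequality, $U$ changes by $o_\PR(n^{2\alpha})$ in total. This proves (iii).

In the same way, the degree of the blob of a fixed hub has increments of mean $O(n^{3\alpha-2})$ and second moment $O(n^{4\alpha-2})$. It therefore changes by $o_\PR(n^\alpha)$. The blobs of two fixed hubs merge with probability $O(n^{2\alpha-1})$ before the stop. Together with \eqref{eq:tree}, this proves (ii).
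\end{proof}

Put $Y^M(F)=\E[X^M(F)\mid G]$.

\begin{proposition}\label{prop:second}
For every $M$, $\limsup_n\E[Y^M(F)^2]\le\Psi(F)^2\,\E[W^2]$.
\end{proposition}

\begin{proof}
Conditional independence, symmetry and the Cauchy--Schwarz inequality give $\E[Y^M(F)^2]\le\E\big[\E[X^M(F)\mid\cB]^2\big]$. By \eqref{eq:contract},
\begin{equation}\label{eq:Xi}
\E[X^M(F)\mid\cB]\le q^{s(\beta)}\ind_{\{s^*(\beta)\le M\}}\,\Xi_n,\qquad\Xi_n=\eps_n^\kappa\,\E[q^{s(H)}F(\mathbf x_n);s^*(H)\le M\mid\cB].
\end{equation}
The scales $\eps_n$ and $B_n$ of $H$ are asymptotically constant multiples of those of $\omega$. So Lemma~\ref{lem:blob} and Proposition~\ref{prop:first} show that $\Xi_n$ converges in probability to a constant $\Xi$.

Since $\beta$ is strictly subcritical, $s(\beta)$ converges in law to a Poisson variable $N$ with mean $\bar m=\sum_k\nu^{-k}/(2k)$. By the last inequality in \eqref{eq:contract},
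\[
\E[X^{M+2L}(F)]\ge\E\big[q^{s(\beta)}\ind_{\{s(\beta)\le L\}}\Xi_n\big].
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $\Xi\,\e^{(q-1)\bar m}\le\Psi(F)$.

We claim that the bound in \eqref{eq:Xi} has bounded moments of every order. Lemma~\ref{lem:cycles} bounds all exponential moments of $u(\beta)$, and $s(\beta)\le M+u(\beta)$ on the event in \eqref{eq:Xi}. Lemma~\ref{lem:core}, applied to $H$, gives
\[
\Xi_n\le C\,\E\big[(\eps_n(J(H)+1))^\kappa;s^*(H)\le M\mid\cB\big].
\]
On $\{s^*(H)\le M\}$ we have $J(H)+1\le J(\omega)+1\le C(1+M+s(\beta))\rho(\omega)$. So the claim follows from Lemma~\ref{lem:mom}. Hence
\[
\limsup_n\E[Y^M(F)^2]\le\Xi^2\,\E[q^{2N}]\le\Psi(F)^2\,\e^{(q^2-1)\bar m-2(q-1)\bar m}=\Psi(F)^2\,\e^{(q-1)^2\bar m}.
\]
Finally, $(q-1)^2\bar m=\sum_k\lambda_k\delta_k^2=\log\E[W^2]$.
\end{proof}

\subsection{Completion of the proof}

Let $N_{k,n}$ be the number of cycles of length $k$ in $G$. By the standard calculation, using $d_1=o(\sqrt n)$, their joint factorial moments converge to those of the $N_k$. In that calculation, the tuples of cycles that overlap contribute $o(1)$. The tuples that visit a vertex of degree above $L$ contribute arbitrarily little when $L$ is large.

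We repeat the calculation with the weight $X^M(F)$, for $F\ge1$. Condition on the presence in $G$ of a subgraph $H_0$ of bounded size, and on the states of its edges. Deleting $H_0$ leaves a critical triple and changes $s$ by a bounded amount. So the conditional mean of $X^M(F)$ is bounded uniformly in $H_0$ and $M$, in the limit $n\to\infty$. The two kinds of tuples above therefore remain negligible.

If the vertices of $H_0$ have degree at most $L$, contract its open edges and delete the others. This leaves a critical triple with the same parameters. By Proposition~\ref{prop:first} and the analogue of \eqref{eq:contract}, the conditional mean of $X^M(F)$ lies between
\[
q^{s(\omega\cap H_0)}\Psi^{M-C}(F)-o(1)\qquad\text{and}\qquad q^{s(\omega\cap H_0)}\Psi^{M}(F)+o(1),
\]
uniformly in $H_0$. If $H_0$ is a union of disjoint cycles, then averaging $q^{s(\omega\cap H_0)}$ over the states gives a factor $1+(q-1)\pi_n^k\to1+\delta_k$ for each cycle of length $k$.

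Now let $M=M_n\to\infty$ so slowly that these limits and Proposition~\ref{prop:second} hold along $M_n$, both for $F$ and for the constant function $1$. Write $Y_n=Y^{M_n}(F)/\Psi(F)$. Then $\E[Y_n]\to1$. By the method of moments, under the measure weighted by $Y_n$ the $N_{k,n}$ converge to independent Poisson variables with means $\lambda_k(1+\delta_k)$.

Let $W_K$ be the product of the first $K$ factors of $W$, and let $W_{K,n}$ be the same function of the $N_{k,n}$. The Poisson law just found is the law of $(N_k)_{k\le K}$ weighted by $W_K$. So for every $L$,
\[
\limsup_{n\to\infty}\E\big[(Y_n-W_{K,n}\wedge L)^2\big]\le\E[W^2]-2\,\E[W_K(W_K\wedge L)]+\E[(W_K\wedge L)^2].
\]
The right side tends to zero as $L\to\infty$ and then $K\to\infty$. The approximating variable does not depend on $F$, and $W>0$ almost surely. Therefore
\begin{equation}\label{eq:ratio}
Y^{M_n}(1)\xrightarrow{\ \mathcal L\ }\Psi(1)W,\qquad\phi_{G,\pi_n}\big(F(\mathbf x_n)\mid s^*\le M_n\big)=\frac{Y^{M_n}(F)}{Y^{M_n}(1)}\xrightarrow{\ \PR\ }\mathbb Q(F).
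\end{equation}

It remains to remove the conditioning. We have $\eps_n^\kappa Z_G\ge Y^{M_n}(1)$. So Proposition~\ref{prop:tail} and \eqref{eq:ratio} give $\phi_{G,\pi_n}(\cD_\delta,\,s^*>M_n)\to0$ in probability.

For any fixed $\pi>\pi_c$, we have $\pi_n\le\pi$ for large $n$. Monotonicity, the hypothesis $\Theta(\pi_c+)=0$ and the inclusion $\{M_L\le\delta'\}\subset\cD_\delta$ then give $\phi_{G,\pi_n}(\cD_\delta^c)\to0$ in probability. Thus $\phi_{G,\pi_n}(s^*\le M_n)\to1$ in probability.

Both assertions now follow from \eqref{eq:ratio}, since the bounded Lipschitz functions $F\ge1$ determine weak convergence. \qed

\end{document}
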